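\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\DIS}{\operatorname{\mathfrak{Dis}}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp conditions for the convergence of elastic models of Riemannian manifolds}
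\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $k$-dimensional body manifolds $\M_n$ and $\M$ carrying the same isotropic elastic energy of $p$-growth. Kupferman and Maor proved that the energies $\Gamma$-converge when the metrics converge uniformly, and asked whether convergence in the mean is enough. We show that it is, and we determine how far the hypotheses can be weakened.
(i) Under Gromov--Hausdorff convergence, all such energies converge if and only if the total volumes converge and the approximating maps eventually have degree one. No curvature or bi-Lipschitz bound is needed.
(ii) Vanishing in $L^q$ of the local distortion of degree-one maps $\M_n\to\M$ guarantees convergence if and only if $q\ge\max\{p,(k-1)p/(p-1)\}$.
(iii) For $p\ge k$, vanishing of the distortion in $L^p$, after a uniformly small change of the maps, is also necessary for convergence of all the energies in the uniform topology.
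\end{abstract}

\tableofcontents

\section{Introduction}

Incompatible elasticity describes a solid by a $k$-dimensional Riemannian manifold $(\M,\g)$, whose metric records the distances that neighboring material points would assume at rest. The energy of a configuration $u:\M\to\R^k$ measures how far $du$ is from a rotation. The model density is $(\DIS du)^p$, where $\DIS$ denotes the distance from the rotations. In practice one body is often replaced by another. A crystal with many dislocations is replaced by a smooth manifold, and a smooth manifold is replaced by a triangulated one for computation. Such replacements presuppose that the energy depends continuously on the manifold.

Kupferman and Maor \cite{KM16} studied this continuity for bodies related by bi-Lipschitz maps $F_n:\M\to\M_n$. They proved that the energies $\Gamma$-converge to the relaxed energy of $\M$ if $\DIS dF_n\to0$ uniformly. The bodies with dense dislocations of \cite{KM15,KM15b} converge only \emph{in the mean}. This notion combines four conditions: a uniform bi-Lipschitz bound, asymptotic preservation of distances, $\DIS dF_n\to0$ in $L^1$, and uniform convergence of the volume forms. For it, \cite{KM16} gives only an upper bound, and $\Gamma$-convergence is the first of its open questions. Epstein, Kupferman and Maor \cite{EKM20} later treated anisotropic materials, again under a uniform hypothesis. Kupferman, Maor and Shachar \cite{KMS19} considered distortions that vanish in Lebesgue norms, and proved uniqueness of the limit manifold for smooth metrics and large exponents.

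There is a parallel theory in metric geometry. Dirichlet-type energies converge under measured Gromov--Hausdorff convergence when the Ricci curvature is bounded below \cite{CC00,KS08}. Without curvature bounds, upper semicontinuity of eigenvalues is known \cite{Fuk87,Por15}. Ivanov \cite{Iva98} related the lower semicontinuity of the volume to the degree of the almost isometries. Allen, Perales and Sormani \cite{APS24} derived intrinsic flat convergence from a lower bound on distances and convergence of volumes. Lee, Naber and Neumayer \cite{LNN23} built a notion of convergence of manifolds from $W^{1,p}$ functions.

We ask here which convergence of manifolds is actually needed for the elastic energies to converge. It is natural to use maps $H_n:\M_n\to\M$ in the direction opposite to $F_n$. They are continuous and send boundary to boundary, but they need not be injective, so the topology of $\M_n$ may vary. With $p'=p/(p-1)$, the results can be summarized as follows.

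\begin{quote}\em
The energies $\Gamma$-converge to the relaxed energy of $\M$ whenever the $H_n$ are Lipschitz, have degree one, and satisfy
\[
\int_{\M_n}(\DIS dH_n)^p+(\DIS\Cof dH_n)^{p'}\longrightarrow0
\]
(Theorem~\ref{thm:main}). This includes convergence in the mean. No integrand of weaker growth will do (Theorem~\ref{thm:gauge}). For $p\ge k$ the condition characterizes $\Gamma$-convergence in the uniform topology, up to a uniformly small change of $H_n$ (Theorem~\ref{thm:converse}).

If the $H_n$ increase distances by at most $o(1)$, in particular if they are Gromov--Hausdorff approximations, then the energies $\Gamma$-converge for every density if and only if $\operatorname{Vol}(\M_n)\to\operatorname{Vol}(\M)$ and $\deg H_n=1$ for large $n$ (Theorem~\ref{thm:GH}).
\end{quote}

In particular, the four conditions of mean convergence split into two pairs, each sufficient by itself. The first and third suffice. So do the second and fourth, for orientation-preserving maps, although they say nothing about $\DIS dF_n$. We also drop the assumption of \cite{KM16} that the density is Lipschitz in the metric.

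Several ingredients of the proofs are classical. The lower bound uses the Lipschitz truncation of Acerbi and Fusco \cite{AF84}, applied as in \cite{Amb94,Kri99} to $BV$ functions whose singular part tends to zero. In the uniformly bi-Lipschitz case, the decomposition lemma of \cite{FMP98} could be used instead. Moment conditions with exponents $p$ and $p'$, and layered counterexamples to weaker ones, are familiar from degenerate homogenization \cite{NSS17,RR23}. The estimate of a volume through the degree of Lipschitz coordinates goes back to Besicovitch; compare \cite{Iva98}.

Section~\ref{sec:settings} introduces the notions of convergence and Section~\ref{sec:energy} the energies. Section~\ref{sec:gamma} contains the $\Gamma$-convergence theorem and its consequences. The necessary and sufficient conditions are proved in Section~\ref{sec:sharp}, and Section~\ref{sec:discussion} discusses what remains open.

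\section{Settings}\label{sec:settings}

\subsection{Definitions and notations}

We fix $k\ge2$ and $1<p<\infty$, and set
\[
q_*=\max\{p,(k-1)p'\}.
\]
Thus $q_*=p$ exactly when $p\ge k$. Linear maps between oriented $k$-dimensional inner-product spaces are represented in positive orthonormal bases. We write $|A|$ for the Frobenius norm, $\Cof A$ for the cofactor matrix, and
\[
\DIS A=\dist(A,\SO(k)),\qquad \Psi(A)=(\DIS A)^p+(\DIS\Cof A)^{p'}.
\]
Since $|\det A|\le|A||\Cof A|$, we have for $0<\eta<1$
\begin{equation}\label{eq:Psi}
1+|A|^p+|\Cof A|^{p'}+|\det A|\le C\eta^{-p}\Psi(A)\qquad\text{if }\DIS A\ge\eta .
\end{equation}
Lebesgue measure is denoted by $\Leb$. A scalar function $f$ is identified with the map $(f,0,\dots,0)$ when needed.

\subsection{Body manifolds and maps between them}

\begin{definition}\label{def:body}
A \textbf{body manifold} is a compact, connected, oriented topological $k$-manifold $\M$, possibly with boundary, together with a distance $d$ inducing its topology, an open subset $\tM$ of its interior, and a smooth Riemannian metric $\g$ on $\tM$, such that:
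\begin{enumerate}
\item $\M$ is covered by \emph{charts}, that is, by open sets with orientation-preserving bi-Lipschitz maps onto a Euclidean ball or onto a half-ball that includes its flat face.
\item $\M\setminus\tM$ is $\mathcal H^k$-null, and on $\tM$ the distance $d$ is locally the Riemannian distance.
\item $d(x,y)$ is the infimum of the lengths of the Lipschitz paths from $x$ to $y$ that lie in $\tM$ at almost every time.
\end{enumerate}
The volume measures of $\M$ and $\M_n$ are denoted by $\mu$ and $\mu_n$.
\end{definition}

This is the notion of \cite{KM16}, with the first item added to give a definite meaning to $W^{1,p}(\M)$. It holds for manifolds with corners, cones and piecewise-affine manifolds. No uniformity in $n$ is required of the charts of $\M_n$. By mollification in charts, Lipschitz maps are dense in $W^{1,p}$, and also in $W^{1,p}\cap C^0$ with the sum of the two norms. By the third item, a Sobolev function with $|df|\le1$ a.e.\ is $1$-Lipschitz.

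A \textbf{morphism} is a bi-Lipschitz homeomorphism. A \textbf{comparison map} is a continuous map $H:\N\to\M$ with $H(\partial\N)\subset\partial\M$. It has a degree, and inverses of morphisms are examples. Two sequences of comparison maps $H_n,K_n:\M_n\to\M$ are \textbf{equivalent} if $\sup_x d(H_n(x),K_n(x))\to0$.

If $H$ is Lipschitz, then $dH$ is defined a.e.\ on $H^{-1}(\tM)$. Elsewhere we let $dH$ be the differential of $\varphi\circ H$, where $\varphi$ is the first chart of a fixed finite atlas of $\M$ that contains the image point. There $\det dH=0$ a.e., by the area formula. For every chart $\varphi$, the singular values of $d(\varphi\circ H)$ are a.e.\ comparable to those of $dH$, so the choice of atlas is immaterial. We use the area formula together with the degree formula,
\begin{equation}\label{eq:degree}
\sum_{x\in H^{-1}(y)}\sgn\det dH_x=\deg H\quad\text{for a.e. }y,\qquad \int_\N\det dH=\mu(\M)\deg H .
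\end{equation}

\subsection{Convergence of body manifolds}

In \cite{KM16}, $\M_n$ converges to $\M$ \emph{in the mean} if there are morphisms $F_n:\M\to\M_n$ such that
\begin{enumerate}
\item[(M1)] $|dF_n|$ and $|(dF_n)^{-1}|$ are uniformly bounded;
\item[(M2)] $\sup_{x,y}|d(x,y)-d_n(F_n(x),F_n(y))|\to0$;
\item[(M3)] $\int_\M\DIS dF_n\,d\mu\to0$;
\item[(M4)] $\det dF_n\to1$ in $L^\infty$.
\end{enumerate}

\begin{definition}
The sequence $\M_n$ \textbf{$p$-converges} to $\M$ if there are Lipschitz comparison maps $H_n:\M_n\to\M$, of degree one for large $n$, with
\[
\int_{\M_n}\Psi(dH_n)\,d\mu_n\to0 .
\]
We then call $(H_n)$ a \textbf{realization} of the $p$-convergence.
\end{definition}

\begin{lemma}\label{lem:criteria}
\begin{enumerate}
\item If morphisms $F_n$ satisfy (M1) and (M3), then $(F_n^{-1})$ is a realization.
\item Let $\Phi\ge0$, and suppose that for each $\eta>0$ we have $1+\Psi\le C_\eta\Phi$ on $\{\DIS\ge\eta\}$. Then Lipschitz comparison maps of degree one with $\int_{\M_n}\Phi(dH_n)\,d\mu_n\to0$ form a realization. This applies to $\Phi=\DIS^q$ for $q\ge q_*$.
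\end{enumerate}
\end{lemma}

\begin{proof}
If $\deg F_n=-1$ then $\DIS dF_n\ge1$ a.e., so (M3) forces $\deg F_n=1$ for large $n$. On matrices with $|L|,|L^{-1}|\le C$ we have $\Psi(L^{-1})\le C'\DIS L$. A change of variables gives the first part.

For the second part, $\Psi+|\det-1|\le C\eta+C'_\eta\Phi$ for all $\eta\in(0,1)$. Integrating with a small $\eta$ and using \eqref{eq:degree}, we see that $\mu_n(\M_n)$ is bounded. Hence $\limsup_n\int\Psi(dH_n)\,d\mu_n\le C\eta$ for every $\eta$. The last claim follows from $|\Cof A|\le C|A|^{k-1}$.
\end{proof}

A realization is a nearly isometric bijection outside a small set.

\begin{lemma}\label{lem:good}
Let $(H_n)$ be a realization. There are numbers $\eta_n\to0$ and Borel sets $Y_n\subset\tM$ such that, with $X_n=H_n^{-1}(Y_n)$, the map $H_n:X_n\to Y_n$ is bijective, $\DIS dH_n\le\eta_n$ on $X_n$, $\mu(\M\setminus Y_n)\to0$, and
\begin{equation}\label{eq:bad}
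\int_{\M_n\setminus X_n}\big(1+|dH_n|^p+|\Cof dH_n|^{p'}\big)\,d\mu_n\to0 .
\end{equation}
In particular, $(H_n)_\#\mu_n\to\mu$ in total variation.
\end{lemma}

\begin{proof}
Choose $\eta_n\to0$ with $\eta_n^{-p}\int\Psi(dH_n)\,d\mu_n\to0$. Let $G_n$ be the set where $dH_n$ exists and $\DIS dH_n\le\eta_n$. By \eqref{eq:Psi}, the integrand in \eqref{eq:bad} and $|\det dH_n|$ both have vanishing integrals over $\M_n\setminus G_n$. By the area formula, the function $N_n(y)=\#(H_n^{-1}(y)\setminus G_n)$ satisfies $\int_\M N_n\,d\mu\to0$. The Jacobian is positive on $G_n$, so \eqref{eq:degree} gives
\[
\big|\#(H_n^{-1}(y)\cap G_n)-1\big|\le N_n(y)\qquad\text{for a.e. }y.
\]
Let $Y_n\subset\tM$ be a Borel subset of $\{N_n=0\}$, of full measure in it, on which this inequality holds. Each point of $Y_n$ has exactly one preimage, which lies in $G_n$. Also $\mu(\M\setminus Y_n)\le\int N_n\,d\mu\to0$, and
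\[
\int_{G_n\setminus X_n}\det dH_n\,d\mu_n\le\int_{\M\setminus Y_n}(1+N_n)\,d\mu\to0 .
\]
Thus $\mu_n(G_n\setminus X_n)\to0$, which proves \eqref{eq:bad}. The last claim holds because $\det dH_n\to1$ uniformly on $X_n$.
\end{proof}

\subsection{Convergence of maps on converging manifolds}

\begin{definition}
Given comparison maps $H_n$, a sequence $u_n:\M_n\to\R^k$ converges to $u:\M\to\R^k$
\begin{enumerate}
\item \textbf{uniformly}, if all the maps are continuous and $\sup|u_n-u\circ H_n|\to0$;
\item \textbf{in $L^p$}, if for every $\e>0$ there is a continuous $\phi$ with $\|u-\phi\|_{L^p(\M)}<\e$ and $\limsup_n\|u_n-\phi\circ H_n\|_{L^p(\M_n)}<\e$;
\item \textbf{in measure}, if the same holds with the $L^p$-norms replaced by $\int\min\{1,|\cdot|\}$;
\item \textbf{in the pullback topology}, if $H_n=F_n^{-1}$ for morphisms $F_n$, and $u_n\circ F_n\to u$ in $L^p(\M)$.
\end{enumerate}
\end{definition}

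The second notion is the usual one for varying measure spaces \cite{KS08}. The fourth is the one used in \cite{KM16}, and under (M4) the two coincide. If the volumes are bounded, then each of the first two notions implies the next, and the first three are unchanged when $(H_n)$ is replaced by an equivalent sequence.

\section{Energy functionals on families of manifolds}\label{sec:energy}

\begin{definition}
A function $W$ on $\R^{k\times k}$ is \textbf{isotropic} if $W(AR)=W(A)$ for all $R\in\SO(k)$. It is an \textbf{admissible density} if in addition it is continuous and nonnegative, and
\[
\alpha|A|^p-\beta\le W(A)\le\gamma(1+|A|^p)
\]
for some $\alpha,\beta,\gamma>0$. For such $W$ we set
\[
E_n[u]=\int_{\M_n}W(du)\,d\mu_n,\quad E[u]=\int_\M W(du)\,d\mu,\quad \Gamma E[u]=\int_\M QW(du)\,d\mu
\]
on $W^{1,p}$, and extend all three by $+\infty$ to the other measurable maps.
\end{definition}

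Here $QW(A)$ is the infimum of the mean value of $W(A+\nabla\phi)$ over the unit ball $B_1$, taken over $\phi\in C_c^\infty(B_1;\R^k)$. It is continuous, isotropic and quasiconvex, with $0\le QW\le W$ \cite{Dac08}. Every $p$-regular density of \cite{KM16} comes from an admissible $W$, because its continuity condition in the metric implies invariance under isometries of tangent spaces.

As usual, $E_n$ \emph{$\Gamma$-converges} to $\Gamma E$ in a given topology if $\liminf E_n[u_n]\ge\Gamma E[u]$ whenever $u_n\to u$, and if every $u$ has a recovery sequence, that is, $u_n\to u$ with $\limsup E_n[u_n]\le\Gamma E[u]$.

\begin{lemma}\label{lem:relax}
Every measurable $u$ on $\M$ is the limit in measure of Lipschitz maps $w_j$ with $\limsup E[w_j]\le\Gamma E[u]$. The convergence can be taken in $L^p$ if $u\in L^p$, and uniform if $u$ is continuous.
\end{lemma}

\begin{proof}
Since Lipschitz maps are dense and $\Gamma E$ is continuous on $W^{1,p}$, we may assume that $u$ is Lipschitz. Fix $\e>0$. At a Lebesgue point $x\in\tM$ of $du$, use normal coordinates and choose $\phi$ that attains $QW(du_x)$ up to $\e$. For all small $r$, the perturbation $r\phi(\cdot/r)$ is smaller than $\e$, and the energy of $u+r\phi(\cdot/r)$ on $B_r(x)$ is at most $\int_{B_r(x)}(QW(du)+2\e)\,d\mu$. By Vitali's theorem, finitely many disjoint balls of this kind cover $\M$ up to measure $\e$. Perturbing $u$ in each of them gives $w$ with $|w-u|\le\e$ and $E[w]\le\Gamma E[u]+C\e$.
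\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(H_n)$ be a realization, let $w_n$ be uniformly Lipschitz maps on $\M$, and let $S_n\subset Y_n$ be Borel sets. Then
\[
\int_{H_n^{-1}(S_n)}W(d(w_n\circ H_n))\,d\mu_n-\int_{S_n}W(dw_n)\,d\mu\to0 .
\]
\end{lemma}

\begin{proof}
On $X_n$ the Jacobian tends to $1$ uniformly. Hence preimages of null sets are null there, and the chain rule holds a.e. Since $dH_n$ is within $\eta_n$ of a rotation, isotropy and the local uniform continuity of $W$ give $W(d(w_n\circ H_n))=W(dw_n)\circ H_n+o(1)$, uniformly a.e.\ on $X_n$. Now change variables.
\end{proof}

\section{$\Gamma$-convergence of elastic energies}\label{sec:gamma}

\subsection{$\Gamma$-convergence}

\begin{theorem}\label{thm:main}
Let $(H_n)$ realize the $p$-convergence of $\M_n$ to $\M$, and let $W$ be admissible. Then $E_n$ $\Gamma$-converges to $\Gamma E$ in measure, in $L^p$ and uniformly. If the $H_n$ are inverses of morphisms, it also $\Gamma$-converges in the pullback topology.
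\end{theorem}

Together with Lemma~\ref{lem:criteria}, this answers the first open question of \cite{KM16}.

\begin{corollary}\label{cor:mean}
If $\M_n\to\M$ in the mean, or merely if (M1) and (M3) hold, then $E_n$ $\Gamma$-converges to $\Gamma E$ in the pullback topology.
\end{corollary}

The proof compares a configuration $u_n\in W^{1,p}(\M_n;\R^k)$ with its signed push-forward
\[
v_n(y)=\sum_{x\in H_n^{-1}(y)}\sgn(\det dH_n)_x\;u_n(x),
\]
which belongs to $L^1(\M;\R^k)$ by the area formula. We have $v_n\circ H_n=u_n$ on $X_n$, and $v_n=u_n\circ F_n$ if $H_n=F_n^{-1}$. By Lemma~\ref{lem:good}, $u_n\to u$ in measure if and only if $v_n\to u$ in measure on $\M$. By \eqref{eq:degree}, adding a constant to $u_n$ adds the same constant to $v_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Recovery sequences are given by Proposition~\ref{prop:upper}. Let $u_n\to u$ in any of the four senses. To prove the liminf inequality we may assume that $E_n[u_n]$ is bounded. The volumes are bounded, so $\|du_n\|_{L^p}$ is bounded too, and $v_n\to u$ in measure. Proposition~\ref{prop:compact} shows that $u\in W^{1,p}$, and Proposition~\ref{prop:lower} gives the inequality.
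\end{proof}

In the next three propositions $(H_n)$ is a realization.

\begin{proposition}[Compactness]\label{prop:compact}
Suppose that $\|du_n\|_{L^p(\M_n)}$ is bounded.
\begin{enumerate}
\item In the interior of each chart, $Dv_n=\xi_n\Leb+\sigma_n$, where $\xi_n$ is bounded in $L^p$ and $\sigma_n$ is a measure whose total variation tends to zero.
\item There are $c_n\in\R^k$ such that $v_n-c_n$ is relatively compact in $L^1(\M)$, with all limit points in $W^{1,p}$. In particular, if $v_n\to u$ in measure, then $u\in W^{1,p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue componentwise. Let $\varphi$ be a chart, let $\Omega\subset\R^k$ be the interior of its image, and put $h=\varphi\circ H_n$. For $\zeta\in C_c^\infty(\Omega;\R^k)$, the function $\zeta\circ h$ is compactly supported in the interior of $\M_n$, because $H_n$ sends boundary to boundary. The area formula and the Piola identity give
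\[
\int_\Omega v_n\operatorname{div}\zeta\,d\Leb=\int u_n\,(\operatorname{div}\zeta)\circ h\,\det dh\,d\mu_n=-\int\langle\zeta\circ h,(\Cof dh)\nabla u_n\rangle\,d\mu_n .
\]
The second equality is Stokes' theorem for $u_n$ times the pullback of a $(k-1)$-form. It holds for Lipschitz $h$ by a partition of unity and mollification in charts of $\M_n$. Therefore
\[
Dv_n=h_\#\big((\Cof dh)\nabla u_n\,\mu_n\big).
\]
On $X_n$ the map $h$ is injective, and $dh$ and its inverse are uniformly bounded. The contribution of $X_n$ thus has a density $\xi_n$ with $\|\xi_n\|_{L^p}\le C\|du_n\|_{L^p}$. The remainder $\sigma_n$ satisfies
\[
|\sigma_n|(\Omega)\le C\|du_n\|_{L^p(\M_n)}\|\Cof dH_n\|_{L^{p'}(\M_n\setminus X_n)}\to0
\]
by \eqref{eq:bad}. This proves the first part.

Take a finite atlas. By the Poincar\'e inequality and the compactness theorem in $BV$, the functions $v_n$ are relatively compact in $L^1$ on each chart, after their means on that chart are subtracted. The means on overlapping charts differ by a bounded amount, and $\M$ is connected, so one constant $c_n$ serves all charts. In each chart the derivative of a limit point is a weak limit of $\xi_n$, hence lies in $L^p$. If $v_n$ converges in measure, then $c_n$ is bounded, and the last claim follows.
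\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
In each of the topologies of Theorem~\ref{thm:main}, every $u$ has a recovery sequence.
\end{proposition}

\begin{proof}
Let $w$ be Lipschitz on $\M$. Since $|d(w\circ H_n)|\le C|dH_n|$, the energy of $w\circ H_n$ outside $X_n$ tends to zero by \eqref{eq:bad}. Lemma~\ref{lem:transfer} then gives $E_n[w\circ H_n]\to E[w]$.

Take $w_j$ from Lemma~\ref{lem:relax} and set $u_n=w_{j(n)}\circ H_n$. If $j(n)\to\infty$ slowly enough, then $\limsup E_n[u_n]\le\Gamma E[u]$. In the uniform and pullback cases $u_n\to u$ is immediate. For fixed $i$ and $j$,
\[
\|(w_j-w_i)\circ H_n\|_{L^p(\M_n)}\to\|w_j-w_i\|_{L^p(\M)} .
\]
Slowing $j(n)$ down further, we get $\|u_n-w_i\circ H_n\|_{L^p(\M_n)}\to\|u-w_i\|_{L^p(\M)}$ for every $i$, so $u_n\to u$ in $L^p$. Convergence in measure is treated in the same way.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
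If $\|du_n\|_{L^p(\M_n)}$ is bounded and $v_n\to u$ in measure, then $\liminf E_n[u_n]\ge\Gamma E[u]$.
\end{proposition}

\begin{proof}
Since $W\ge0$, Vitali's theorem reduces the claim to
\begin{equation}\label{eq:local}
\liminf_n\int_{H_n^{-1}(B)}W(du_n)\,d\mu_n\ge\int_BQW(du)\,d\mu
\end{equation}
for small geodesic balls $B\Subset\tM$. Pass to a subsequence along which the left-hand side is a limit, and identify $B$ with a Euclidean ball by normal coordinates.

Extend $\xi_n$ and $\sigma_n$ by zero, let $\mathsf M$ be the Hardy--Littlewood maximal operator, and set $m(\lambda)=\liminf_n\Leb\{\mathsf M\xi_n>\lambda\}$. By Fatou's lemma and the maximal theorem,
\[
\int_0^\infty p\lambda^{p-1}m(\lambda)\,d\lambda\le\liminf_n\|\mathsf M\xi_n\|_{L^p}^p<\infty .
\]
Hence $\lambda^pm(\lambda)\to0$ along some sequence $\lambda\to\infty$. Fix a large $\lambda$ in this sequence, and put
\[
Z_n=\{y\in B:\ \mathsf M\xi_n(y)>\lambda\ \text{ or }\ \mathsf M\sigma_n(y)>\lambda\ \text{ or }\ y\notin Y_n\}.
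\]
The last two conditions hold on sets of vanishing measure, by the weak-type estimate and Lemma~\ref{lem:good}. Along a further subsequence, $\limsup\Leb(Z_n)\le m(\lambda)$.

A function $v\in BV(B)$ satisfies, for $x$ and $y$ outside a null set,
\[
|v(x)-v(y)|\le C|x-y|\big(\mathsf M|Dv|(x)+\mathsf M|Dv|(y)\big);
\]
see \cite[Chapter~5]{AFP00}. So there are $C\lambda$-Lipschitz maps $w_n$ on $\M$ that agree with $v_n$ a.e.\ on $B\setminus Z_n$. As $v_n\to u$ in measure and $m(\lambda)<\Leb(B)$, the $w_n$ are bounded. A subsequence converges uniformly to some $w$, and $\Leb(B\cap\{w\ne u\})\le m(\lambda)$.

On $H_n^{-1}(B\setminus Z_n)$ we have $u_n=w_n\circ H_n$ a.e., so the differentials of these maps agree a.e.\ there. By Lemma~\ref{lem:transfer},
\begin{align*}
\lim_n\int_{H_n^{-1}(B)}W(du_n)\,d\mu_n&\ge\liminf_n\int_{B\setminus Z_n}W(dw_n)\,d\mu\\
&\ge\liminf_n\int_BQW(dw_n)\,d\mu-C\lambda^pm(\lambda)\\
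&\ge\int_{B\cap\{w=u\}}QW(du)\,d\mu-C\lambda^pm(\lambda).
\end{align*}
The last step is Morrey's theorem: the integral of a continuous nonnegative integrand that is quasiconvex in the gradient is weakly-$*$ lower semicontinuous on $W^{1,\infty}$ \cite{AF84,Dac08}. Letting $\lambda\to\infty$ along the chosen sequence gives \eqref{eq:local}.
\end{proof}

\subsection{Convergence of minimizers and uniqueness of the limit}

\begin{proposition}
If $\M_n$ $p$-converges to $\M$, then $\inf E_n\to\min\Gamma E$. If $E_n[u_n]-\inf E_n\to0$, then suitable translates of $u_n$ are relatively compact in measure, and their limit points minimize $\Gamma E$.
\end{proposition}

\begin{proof}
Constant maps show that $\inf E_n$ is bounded, so Proposition~\ref{prop:compact} gives the compactness. Let $u$ be the limit of a subsequence, and let $w_n$ be a recovery sequence for an arbitrary $w$. Along the subsequence,
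\[
\Gamma E[u]\le\liminf E_n[u_n]\le\limsup_n\inf E_n\le\limsup E_n[w_n]\le\Gamma E[w].
\]
Thus $u$ is a minimizer, and the choice $w=u$ gives the convergence of the infima.
\end{proof}

The definition of $p$-convergence contains no analogue of (M2), yet it determines the limit. Uniqueness without (M2) was asked about in \cite{KM16}, and the case of singular metrics was left open in \cite{KMS19}.

\begin{proposition}
If $\M_n$ $p$-converges both to $\M$ and to $\M'$, then $\M$ and $\M'$ are isometric.
\end{proposition}

\begin{proof}
Let $(H_n)$ and $(H_n')$ be realizations. Let $f_i$ be the distance functions from the points of a countable dense subset of $\M'$. By Lemma~\ref{lem:good} for $H_n'$,
\[
\int_{\M_n}\big(|d(f_i\circ H_n')|-1\big)_+^p\,d\mu_n\to0 .
\]
The functions $f_i\circ H_n'$ are bounded. By Proposition~\ref{prop:compact}, along a diagonal subsequence they converge in measure, relative to $H_n$, to functions $u^i$ on $\M$. Theorem~\ref{thm:main} for the convex density $(|A|-1)_+^p$ shows that each $u^i$ is $1$-Lipschitz.

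The distance of $\M'$ is $\sup_i|f_i(x)-f_i(y)|$, and $\M'$ is compact. Hence the maps $H_n'\circ(H_n|_{X_n})^{-1}$ converge in measure to a $1$-Lipschitz map $G:\M\to\M'$. By Lemma~\ref{lem:good}, $G$ pushes $\mu$ forward to the volume of $\M'$, so it is onto. By symmetry there is also a $1$-Lipschitz surjection $\M'\to\M$. A $1$-Lipschitz surjection of a compact metric space onto itself is an isometry \cite[Section~1.6]{BBI01}. Hence $G$ is an isometry.
\end{proof}

\subsection{Densities that blow up under compression}

The second open question of \cite{KM16} concerns densities that tend to infinity as $\det A\to0$. Theorem~\ref{thm:main} settles the polyconvex case for $p\ge k$ under a multiplicative growth condition, of the kind used in \cite{CD15}. An example is $W(A)=|A|^p+(\det A)^{-s}$ for $\det A>0$, with $s>0$ and $W=+\infty$ otherwise.

\begin{proposition}\label{prop:poly}
Let $p\ge k$. Let $W:\R^{k\times k}\to[0,\infty]$ be continuous and isotropic, with $W\ge\alpha|A|^p-\beta$. Suppose that $W$ is a lower semicontinuous convex function of the minors, and that $W(AL)\le C_{\mathcal K}(1+W(A))$ for $L$ in any compact set $\mathcal K\subset\GL^+(k)$. Under (M1) and (M3), $E_n$ $\Gamma$-converges to $E$ in the pullback topology.
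\end{proposition}

\begin{proof}
If $E[u]<\infty$, then $E_n[u\circ F_n^{-1}]=\int_\M W(du\circ(dF_n)^{-1})\det dF_n\,d\mu$. The integrand is dominated by $C(1+W(du))$ and converges to $W(du)$ in measure. This gives the recovery sequence.

For the lower bound write $W=\sup_i\ell_i$, where each $\ell_i$ is an affine function of the minors. The densities
\[
W_j(A)=\max\Big\{0,\ \alpha|A|^p-\beta,\ \max_{i\le j}\max_{R\in\SO(k)}\ell_i(AR)\Big\}
\]
are quasiconvex and increase to $W$. They are admissible because $p\ge k$. Apply Corollary~\ref{cor:mean} to each $W_j$ and use monotone convergence.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:sharp}

Comparison maps $H_n$ are \textbf{asymptotically short} if there are $\e_n\to0$ with
\[
d(H_n(x),H_n(y))\le d_n(x,y)+\e_n\qquad\text{for all }x,y\in\M_n .
\]
Inverses of morphisms satisfying (M2) are asymptotically short. Any Gromov--Hausdorff convergent sequence of closed manifolds with limit $\M$ also admits such maps, since almost isometries into a compact manifold can be made continuous by a small perturbation.

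\begin{theorem}\label{thm:GH}
For asymptotically short comparison maps $H_n:\M_n\to\M$, the following are equivalent:
\begin{enumerate}
\item $\mu_n(\M_n)\to\mu(\M)$, and $\deg H_n=1$ for large $n$.
\item $(H_n)$ is equivalent to a realization of $p$-convergence.
\item For every admissible $W$, $E_n$ $\Gamma$-converges to $\Gamma E$ in $L^p$.
\end{enumerate}
In 3, ``in $L^p$'' may be replaced by ``in measure'' or by ``uniformly''.
\end{theorem}

In particular, (M2) and (M4) imply $\Gamma$-convergence in the pullback topology for orientation-preserving morphisms. The next theorem assumes nothing about distances.

\begin{theorem}\label{thm:converse}
Let $p\ge k$. For arbitrary comparison maps $H_n:\M_n\to\M$, the following are equivalent:
\begin{enumerate}
\item $(H_n)$ is equivalent to a sequence of Lipschitz comparison maps $K_n$, of degree one for large $n$, with $\int_{\M_n}(\DIS dK_n)^p\,d\mu_n\to0$.
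\item For every admissible $W$, $E_n$ $\Gamma$-converges to $\Gamma E$ uniformly.
\end{enumerate}
For $p<k$ the second statement does not imply that $(H_n)$ is equivalent to a realization.
\end{theorem}

The third theorem determines which integral conditions on morphisms are sufficient. A \textbf{gauge} is a continuous function $\Phi:\GL^+(k)\to[0,\infty)$ of the singular values that vanishes on $\SO(k)$ and has a positive infimum on $\{\DIS\ge\eta\}$ for each $\eta>0$.

\begin{theorem}\label{thm:gauge}
For a gauge $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\liminf_{|A|\to\infty}\Phi(A)/\Psi(A)>0$.
\item Whenever orientation-preserving morphisms $F_n:\M\to\M_n$ satisfy $\int_{\M_n}\Phi(dF_n^{-1})\,d\mu_n\to0$, the energies $E_n$ $\Gamma$-converge to $\Gamma E$ in the pullback topology for every admissible $W$.
\end{enumerate}
Moreover, for $1\le q<q_*$ there are smooth manifolds and $1$-Lipschitz diffeomorphisms $F_n:\M\to\M_n$ with
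\[
\int_{\M_n}(\DIS dF_n^{-1})^q\,d\mu_n\to0,\qquad\int_\M(\DIS dF_n)^r\,d\mu\to0\quad\text{for all }r\in[1,\infty),
\]
such that there is no admissible $W$ for which $E_n$ $\Gamma$-converges to $\Gamma E$, whether in the pullback topology, in $L^p$ or in measure.
\end{theorem}

For quadratic energies the critical exponent is thus $q_*=2$ for surfaces and $q_*=4$ for three-dimensional bodies.

\subsection{Improving the comparison maps}

Let $O\subset\M$ be open and $0<\e<1/2$. An \textbf{$\e$-system} in $O$ consists of a set $B$ and a map $z\in C_c^\infty(\tM;\R^k)$ with the following properties. The set $B$ is a finite union of small geodesic balls $B_j\Subset O\cap\tM$ with disjoint closures, and $\mu(O\setminus B)<\e$. On each $\overline{B_j}$ the map $z$ is a positive system of normal coordinates, and $\DIS dz\le\e$. Such systems exist by Vitali's theorem. If $O$ is not specified, then $O=\M$.

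A sequence of functions $\rho_n\ge0$ on $\M_n$ is \textbf{$q$-tame} if $\|(\rho_n-\Lambda)_+\|_{L^q}\to0$ for some constant $\Lambda$. Sums and bounded multiples of tame sequences are tame.

\begin{lemma}\label{lem:patch}
Let $1\le q<\infty$, and let $H_n$ be comparison maps with $(H_n)_\#\mu_n\rightharpoonup\mu$. Assume the following.
\begin{enumerate}
\item[(a)] Every Lipschitz function on $\M$ is the uniform limit of Lipschitz functions $f_n$ on $\M_n$ such that $|df_n|$ is $q$-tame.
\item[(b)] For every $\e$-system $(B,z)$, the map $z$ is the uniform limit of Lipschitz maps $z_n$ with $\limsup_n\int_{H_n^{-1}(B)}(\DIS dz_n)^q\,d\mu_n\le\omega(\e)$, where $\omega(\e)\to0$ as $\e\to0$.
\end{enumerate}
Then $(H_n)$ is equivalent to a sequence of comparison maps $K_n$ that are Lipschitz with $\deg K_n=\deg H_n$ for large $n$, and that satisfy $\int_{\M_n}(\DIS dK_n)^q\,d\mu_n\to0$.
\end{lemma}

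\begin{proof}
\emph{Step 1: gluing in one chart.} Let $(K_n)$ be equivalent to $(H_n)$. Let $\varphi$ be a chart with domain $U$, let $V\Subset U$ be open, and let $h_n:\M_n\to\R^k$ be Lipschitz with
\[
e_n=\sup_{H_n^{-1}(U)}|h_n-\varphi\circ H_n|\to0 .
\]
If $\varphi(U)$ is a half-ball in $\{y_k\ge0\}$, replace the last component $h_n^k$ by $(h_n^k-e_n)_+$. It is then nonnegative and vanishes on $\partial\M_n\cap H_n^{-1}(U)$, and $|dh_n|$ has not increased.

Apply (a) to a Lipschitz function that equals $2$ on $V$ and $-1$ outside a compact set $S\subset U$, and truncate the approximations to $[0,1]$. For large $n$ this gives functions $\chi_n$ that equal $1$ on $H_n^{-1}(V)$ and vanish outside $H_n^{-1}(S)$, with $|d\chi_n|$ tame. For large $n$ define
\[
K_n'=\varphi^{-1}\big(\chi_nh_n+(1-\chi_n)\,\varphi\circ K_n\big)\quad\text{on }H_n^{-1}(S),
\]
and $K_n'=K_n$ elsewhere. These are comparison maps, equivalent to $(H_n)$. Replacing $\chi_n$ by $t\chi_n$ gives a homotopy to $K_n$ through comparison maps, so the degree is unchanged.

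On $H_n^{-1}(V)$ we have $K_n'=\varphi^{-1}\circ h_n$, which is locally Lipschitz with $|dK_n'|\le C|dh_n|$. On any open set where $K_n$ is locally Lipschitz, so is $K_n'$. There it satisfies, on $H_n^{-1}(S)$,
\begin{equation}\label{eq:glue}
|dK_n'|\le C\big(|dh_n|+|dK_n|\big)+o(1)|d\chi_n| ,
\end{equation}
where $C$ depends only on the local bi-Lipschitz constant of $\varphi$.

\emph{Step 2: a tame sequence.} Take finitely many charts $\varphi_i$ and sets $V_i\Subset U_i$ that cover $\M$. Starting from $H_n$, apply Step 1 to these charts in turn, with $h_n$ obtained from (a) for a Lipschitz extension of $\varphi_i$. By induction, after $i$ steps the maps are locally Lipschitz with tame differential on $H_n^{-1}(V_1\cup\dots\cup V_i)$. We end with Lipschitz comparison maps $K_n^0$ such that $|dK_n^0|$ is tame.

\emph{Step 3: small distortion.} Given an $\e$-system, choose open sets $V_j\Subset B_j$ whose union $V$ satisfies $\mu(\M\setminus V)<\e$. Apply Step 1 to $K_n^0$ in each of the disjoint balls, with $\varphi=z$ and $h_n=z_n$, and call the result $K_n$. On $H_n^{-1}(V)$ we have $\DIS dK_n\le C(\DIS dz_n+\e)$. The complement of this set has measure at most $\e+o(1)$, by weak convergence. On it, \eqref{eq:glue} gives
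\[
\DIS dK_n\le C\big(1+|dK_n^0|+\mathbf 1_{H_n^{-1}(B)}\DIS dz_n\big)+r_n,\qquad\|r_n\|_{L^q}\to0 ,
\]
with $C$ independent of $\e$. Since $|dK_n^0|$ is tame and does not depend on $\e$,
\[
\limsup_n\int_{\M_n}(\DIS dK_n)^q\,d\mu_n\le C(\omega(\e)+\e).
\]
A diagonal argument in $\e$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:short}
Let $H_n$ be asymptotically short. Every $L$-Lipschitz function on $\M$ is the uniform limit of $L$-Lipschitz functions on $\M_n$. Every $f\in C_c^\infty(\tM)$ is the uniform limit of Lipschitz functions $f_n$ with $|df_n|\le|df|\circ H_n+o(1)$ a.e., where $o(1)$ is uniform.
\end{lemma}

\begin{proof}
For the first claim take $f_n(x)=\inf_{y}\{f(H_n(y))+Ld_n(x,y)\}$. It is $L$-Lipschitz, and $f\circ H_n-L\e_n\le f_n\le f\circ H_n$.

For the second, fix $\delta>0$. Cover $\M$ by finitely many open sets $U_j$ on which $f$ is $L_j$-Lipschitz, with $L_j\le|df|+\delta$ on $U_j$. Extend $f|_{U_j}$ to an $L_j$-Lipschitz function on $\M$, and approximate it by $f_{j,n}$ using the first claim. Approximate in the same way Lipschitz functions $\theta_j$ with $\theta_j=-1$ outside $U_j$ and $\max_j\theta_j\ge2$. For large $n$, the functions $\chi_{j,n}=(\theta_{j,n})_+/\sum_i(\theta_{i,n})_+$ form a uniformly Lipschitz partition of unity subordinate to the sets $H_n^{-1}(U_j)$. Then $f_n=\sum_j\chi_{j,n}f_{j,n}$ tends uniformly to $f$, and
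\[
df_n=\sum_j\chi_{j,n}\,df_{j,n}+\sum_j(f_{j,n}-f\circ H_n)\,d\chi_{j,n}.
\]
Thus $|df_n|\le|df|\circ H_n+\delta+o(1)$, and we let $\delta\to0$ diagonally.
\end{proof}

\subsection{What $\Gamma$-convergence says about the manifolds}

Let $W_0(A)=(1+|A|^2)^{p/2}$. Suppose that $\Gamma$-convergence holds for $W_0$ in $L^p$, in measure or uniformly. The liminf inequality for the zero maps gives $\liminf\mu_n(\M_n)\ge\mu(\M)$. Since $W_0\ge1$, a recovery sequence for the zero map gives the opposite bound. Hence
\begin{equation}\label{eq:vol}
\mu_n(\M_n)\to\mu(\M).
\end{equation}

\begin{lemma}\label{lem:nec}
Assume \eqref{eq:vol}, and assume that the liminf inequality holds along uniformly convergent sequences for every admissible $W$. Assume also that every Lipschitz function on $\M$ is a uniform limit of Lipschitz functions whose differentials are bounded in $L^p$. Let $u_n$ and $u$ be Lipschitz, with $u_n\to u$ uniformly.
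\begin{enumerate}
\item For every open $O\subset\M$, we have $\liminf\int_{H_n^{-1}(O)}|du_n|^p\,d\mu_n\ge\int_O|du|^p\,d\mu$.
\item If $\limsup\int W_0(du_n)\,d\mu_n\le\int W_0(du)\,d\mu$, then $\int\psi(du_n)\,d\mu_n\to\int\psi(du)\,d\mu$ for every continuous isotropic $\psi$ with $|\psi|\le CW_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be Lipschitz with $0\le\chi\le\mathbf 1_O$. By truncation, its approximations $\chi_n$ can be chosen with $0\le\chi_n\le\chi\circ H_n$. For $\delta>0$ define $s:\R^k\to\R^k$ by $s(y)_i=\dist(y_i,\delta\mathbb Z)$. Then $|s|\le\sqrt k\,\delta$, and $|d(s\circ w)|=|dw|$ a.e.\ for every Lipschitz $w$. The maps $\chi_n\,s\circ u_n$ converge uniformly to $\chi\,s\circ u$. The liminf inequality for $|A|^p$ gives
\begin{align*}
\|\chi\,du\|_{L^p}-C\delta&\le\|d(\chi\,s\circ u)\|_{L^p}\le\liminf_n\|d(\chi_n\,s\circ u_n)\|_{L^p}\\
&\le\liminf_n\|du_n\|_{L^p(H_n^{-1}(O))}+C\delta .
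\end{align*}
Letting $\delta\to0$ and then $\chi\uparrow\mathbf 1_O$ proves the first part.

For the second part, let $\psi$ first be smooth and compactly supported. The Hessian of $W_0$ is positive definite, so $W_0\pm t\psi$ is convex and admissible for small $t>0$. The liminf inequalities for these two densities and the hypothesis give $\liminf\pm\int\psi(du_n)\,d\mu_n\ge\pm\int\psi(du)\,d\mu$, which is the claim. By uniform approximation it holds for every compactly supported $\psi$. Now let $\theta$ be a radial cutoff that equals $1$ on the essential range of $du$. The claim for $\theta W_0$ and the hypothesis give $\int((1-\theta)W_0)(du_n)\,d\mu_n\to0$. The general case follows by writing $\psi=\theta\psi+(1-\theta)\psi$.
\end{proof}

We shall use twice the following observation. If $q\ge k$, if \eqref{eq:vol} holds, and if $\int(\DIS dK_n)^q\,d\mu_n\to0$, then by \eqref{eq:degree}
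\begin{equation}\label{eq:degone}
\mu(\M)\deg K_n=\int_{\M_n}\det dK_n\,d\mu_n=\mu_n(\M_n)+o(1)\to\mu(\M),
\end{equation}
so $\deg K_n=1$ for large $n$.

\begin{proof}[Proof of Theorem~\ref{thm:GH}]
\emph{1 implies 2.} Let $(B,z)$ be an $\e$-system in an open set $O$, and approximate the components of $z$ by Lemma~\ref{lem:short}. For large $n$, the rows of $dz_n$ have norm at most $1+2\e$ on $H_n^{-1}(B)$. By Hadamard's inequality, $\det dz_n\le(1+2\e)^k$ there.

The map $z\circ H_n$ on $H_n^{-1}(B_j)$ has degree one over $z(B_j)$, and it sends the frontier of this set into $\partial z(B_j)$. Since $z_n$ is uniformly close to it, $z_n$ has degree one over any given compact subset of $z(B_j)$ for large $n$. Almost every point of that subset then has a preimage with positive Jacobian. The area formula yields
\begin{equation}\label{eq:besi}
\liminf_n\int_{H_n^{-1}(B)}(\det dz_n)_+\,d\mu_n\ge\sum_j\Leb(z(B_j))\ge(1-\e)^k\mu(B).
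\end{equation}
Combining the two bounds and letting $\e\to0$, we get $\liminf\mu_n(H_n^{-1}(O))\ge\mu(O)$. As the total volumes converge, $(H_n)_\#\mu_n\rightharpoonup\mu$.

Now take $O=\M$ and $q=q_*$. Among the matrices whose rows have norm at most $1$, only the rotations have determinant $1$. By compactness, for each $\delta>0$ these matrices satisfy
\[
(\DIS A)^q\le\delta+C_\delta\big(1-(\det A)_+\big).
\]
Apply this to $dz_n/(1+2\e)$, and use \eqref{eq:besi} and $\mu_n(H_n^{-1}(B))\to\mu(B)$. This gives
\[
\limsup_n\int_{H_n^{-1}(B)}(\DIS dz_n)^q\,d\mu_n\le C\delta+C'_\delta\e ,
\]
which is condition (b) of Lemma~\ref{lem:patch}. Condition (a) holds by Lemma~\ref{lem:short}. Lemmas~\ref{lem:patch} and~\ref{lem:criteria} produce the realization.

\emph{2 implies 3,} in all three topologies, by Theorem~\ref{thm:main}.

\emph{3 implies 1,} in any of the three topologies. We have \eqref{eq:vol}, so uniform convergence implies the other two kinds, and Lemma~\ref{lem:nec} applies. The function $f=d(x_0,\cdot)$ has $|df|=1$ a.e., and it is a uniform limit of $1$-Lipschitz functions. The first part of Lemma~\ref{lem:nec} therefore gives $\liminf\mu_n(H_n^{-1}(O))\ge\mu(O)$ for open $O$. Hence $(H_n)_\#\mu_n\rightharpoonup\mu$.

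For an $\e$-system, the maps $z_n$ from Lemma~\ref{lem:short} now satisfy the hypothesis of the second part of Lemma~\ref{lem:nec}. Consequently
\begin{equation}\label{eq:inmeasure}
\lim_n\int_{\M_n}\min\{1,\DIS dz_n\}\,d\mu_n=\int_\M\min\{1,\DIS dz\}\,d\mu\le C\e .
\end{equation}
On $H_n^{-1}(B)$ the differentials $dz_n$ are bounded by a constant independent of $\e$, for large $n$. So (a) and (b) hold with $q=k$. Lemma~\ref{lem:patch} and \eqref{eq:degone} give $\deg H_n=1$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Since $q_*=p$, the first statement implies the second by Lemma~\ref{lem:criteria} and Theorem~\ref{thm:main}.

Assume the second statement. Then \eqref{eq:vol} holds. For a Lipschitz map $u$, let $u_n$ be a recovery sequence for $W_0$, which by density we may take to be Lipschitz. Both parts of Lemma~\ref{lem:nec} apply to it. The choice $\psi=(|A|-\Lambda)_+^p$ with $\Lambda$ large shows that $|du_n|$ is $p$-tame, which gives (a). The choice $\psi=|A|^p$, together with the first part, gives
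\begin{equation}\label{eq:energymeasure}
(H_n)_\#(|du_n|^p\mu_n)\rightharpoonup|du|^p\mu .
\end{equation}
For $u=d(x_0,\cdot)$, the choice $\psi=\big||A|^p-1\big|$ shows that $|du_n|^p-1\to0$ in $L^1$. Hence $(H_n)_\#\mu_n\rightharpoonup\mu$.

Let $(B,z)$ be an $\e$-system and let $z_n$ be the recovery sequence of $z$. Then \eqref{eq:inmeasure} holds, and by \eqref{eq:energymeasure}
\[
\lim_n\int_{H_n^{-1}(B)}\big(|dz_n|^p-k^{p/2}\big)\,d\mu_n=\int_B\big(|dz|^p-k^{p/2}\big)\,d\mu\le C\e .
\]
All matrices satisfy
\[
(\DIS A)^p\le2\big(|A|^p-k^{p/2}\big)+C\min\{1,\DIS A\}.
\]
Indeed, this is clear for large $|A|$, and on bounded sets both $(\DIS A)^p$ and $\big||A|^p-k^{p/2}\big|$ are at most a constant times $\min\{1,\DIS A\}$. Thus (b) holds with $q=p$. Lemma~\ref{lem:patch} and \eqref{eq:degone} give the first statement.

The claim about $p<k$ is proved at the end of the next subsection.
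\end{proof}

\subsection{Cracks and rigid layers}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
The first statement implies the second by Lemma~\ref{lem:criteria} and Theorem~\ref{thm:main}.

Suppose that the first statement fails. Then there are $A_n=\diag(a_1,\dots,a_k)$, with $a_1\ge\dots\ge a_k>0$ depending on $n$, such that $a_1\to\infty$ and $\Psi(A_n)/\phi_n\to\infty$, where $\phi_n=\Phi(A_n)$. The numbers $\phi_n$ are bounded away from zero. With $c_n=a_1\cdots a_{k-1}$ we have $\Psi(A_n)\le C(a_1^p+c_n^{p'})$. After passing to a subsequence, each of $\det A_n/\phi_n$ and $c_n^{p'}/\phi_n$ is either bounded or tends to infinity.

Let $\M=(\R/\mathbb Z)^{k-1}\times[-1,1]$ be flat, with coordinates $x=(x',x_k)$. Let $F_n$ be the identity onto the same manifold with the metric
\[
\g_n=\sum_ib_i(x_k)^{-2}\,dx_i^2 ,
\]
where $b=(b_1,\dots,b_k)$ will be chosen below. Then
\[
dF_n^{-1}=\diag(b_1,\dots,b_k),\qquad d\mu_n=\frac{dx}{b_1\cdots b_k},\qquad|du|_{\g_n}^2=\sum_ib_i^2|\partial_iu|^2 .
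\]

\emph{Collapse.} If $\det A_n/\phi_n\to\infty$, take $b\equiv a$. Then $\int\Phi(dF_n^{-1})\,d\mu_n\to0$ and $\mu_n(\M_n)\to0$. The liminf inequality fails for $W_0$ at the zero map.

Assume from now on that $\det A_n\le C\phi_n$. We shall choose $m_n>0$ with $m_n\phi_n\to0$. Then $m_n\to0$ and $\tau_n=m_n\det A_n\to0$. Put $b=a$ on $[0,\tau_n]$, so that the layer $\{0\le x_k\le\tau_n\}$ has $\mu_n$-volume $m_n$. Put $b=(1,\dots,1)$ outside a slightly larger interval, and interpolate smoothly with $b_i$ between $1$ and $a_i$. Make the transition intervals so short that they contribute $o(1)$ to the length and to the integral of $(1+\Phi+\Psi)(dF_n^{-1})$. Then $\int\Phi(dF_n^{-1})\,d\mu_n\to0$. Let $W$ be any admissible density.

\emph{A crack.} If $c_n^{p'}/\phi_n\to\infty$, choose $m_n$ so that also $m_nc_n^{p'}\to\infty$. The functions $u_n=\min\{1,(x_k/\tau_n)_+\}$ converge to the indicator of $\{x_k>0\}$, which is not in $W^{1,p}$. On the other hand,
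\[
\int|du_n|^p\,d\mu_n=m_n(a_k/\tau_n)^p=\big(m_nc_n^{p'}\big)^{1-p}\to0 .
\]
So $E_n[u_n]$ is bounded, and the liminf inequality fails.

\emph{A rigid layer.} If $c_n^{p'}\le C\phi_n$, then $a_1^p/\phi_n\to\infty$. Choose $m_n$ so that also $m_na_1^p\to\infty$. We claim that $u=\sin2\pi x_1$ has no recovery sequence. Suppose that $u_n\to u$ in measure with $\|du_n\|_{L^p(\M_n)}$ bounded. Let $\bar u_n$ be the first component of $u_n$ truncated to $[-1,1]$, and set
\[
f_n(s)=\int\bar u_n(x',s)\sin2\pi x_1\,dx' .
\]
Then $f_n\to1/2$ in $L^1(-1,1)$. Since $m_nc_n^{p'}\to0$, H\"older's inequality gives, uniformly in the interval $I$,
\[
\int_I|f_n'|\le\int_{\{x_k\in I\}}|du_n|\,b_1\cdots b_{k-1}\,d\mu_n\le C\big(|I|+o(1)\big)^{1/p'}.
\]
Hence $f_n\to1/2$ uniformly. Integration by parts in $x_1$ gives $2\pi|f_n(s)|\le\int|\partial_1u_n(x',s)|\,dx'$. So for large $n$ we have $\int|\partial_1u_n(x',s)|^p\,dx'\ge1$ for a.e.\ $s$. Integrating over the layer yields $\|du_n\|_{L^p}^p\ge m_na_1^p\to\infty$, a contradiction. This proves the equivalence.

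For the last assertion take $\Phi=\DIS^q+|\det-1|$. Let $A_n=\diag(n,1,\dots,1)$ if $q<p$, and $A_n=\diag(n,\dots,n,1)$ otherwise, in which case $q<(k-1)p'$. In both cases $\Psi(A_n)/\phi_n\to\infty$ and $\det A_n\le C\phi_n$. We therefore obtain a crack or a rigid layer, and both arguments apply to every $W$ and to each of the three topologies. Since $b_i\ge1$, the map $F_n$ is $1$-Lipschitz. It is a local isometry outside a set of vanishing measure, so $\DIS dF_n\to0$ in every $L^r$ with $r<\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:converse}]
Let $p<k$, so that $p<(k-1)p'$, and take the last example with $q=p$. It is a crack. The liminf inequality fails in measure, so by Theorem~\ref{thm:main} the sequence $(F_n^{-1})$ is not equivalent to a realization.

Nevertheless $E_n$ $\Gamma$-converges uniformly. Indeed, $E_n[w]\to E[w]$ for Lipschitz $w$, because $\int(\DIS dF_n^{-1})^p\,d\mu_n\to0$ and $\g_n$ is Euclidean outside a layer whose volume vanishes in both metrics. Lemma~\ref{lem:relax} then gives recovery sequences. If $u_n\to u$ uniformly with bounded energy, then on each side of $\{x_k=0\}$ the map $u$ is in $W^{1,p}$, and Proposition~\ref{prop:lower} for the flat metric gives the lower bound on compact slabs exhausting that side. Since $u$ is continuous, it belongs to $W^{1,p}(\M)$, and the liminf inequality follows.
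\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Dislocations}
As observed in \cite{KM16}, the bodies constructed in \cite{KM15,KM15b} converge in the mean but not uniformly, because their disclination angles stay fixed. Corollary~\ref{cor:mean} applies to them as they stand. For isotropic materials their energies converge to a limit that depends on the limiting metric and not on the torsion. By Theorem~\ref{thm:GH}, the same limit is obtained from any other approximation by degree-one maps in which distances and the total volume converge. The shape and the topology of the dislocation cores play no role.

\paragraph{The roles of the two exponents}
The two terms of $\Psi$ exclude different phenomena. The bound on $dH_n$ in $L^p$ prevents a thin layer from stiffening the body, and it gives the upper bound. The bound on $\Cof dH_n$ in $L^{p'}$ prevents the cross-section of a layer from shrinking so much that the body breaks, and it gives compactness and the lower bound. For $p\ge k$ the first bound implies the second.

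\paragraph{The scope of the statements}
The necessity statements concern the whole class of admissible densities. A single density may miss part of the geometry; for example, the energy with density $|A|^k$ is conformally invariant. Compactness holds in measure, but in general not in $L^p$. A small sphere attached to $\M$ by a much thinner neck is allowed in Theorem~\ref{thm:GH}, and a function can be very large on that sphere at almost no cost in energy.

\paragraph{Open questions}
\begin{enumerate}
\item For $p<k$, Theorem~\ref{thm:GH} is a characterization only for asymptotically short maps, and Theorem~\ref{thm:gauge} only among integral conditions. We do not have a geometric characterization of $\Gamma$-convergence for arbitrary comparison maps in this range.
\item Proposition~\ref{prop:poly} requires polyconvexity. We do not know whether convergence in the mean implies $\Gamma$-convergence for general densities that blow up as $\det A\to0$. Our lower bound does not extend to them, because Lipschitz truncation does not preserve the sign of the Jacobian.
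\item When distances converge but volumes do not, Theorem~\ref{thm:GH} shows that $\Gamma E$ is the wrong limit for some densities. It would be interesting to describe the limits that can occur.
\end{enumerate}

\end{document}
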